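\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\M{{\mathcal M}}
\newcommand\AS{{\mathfrak S}}
\newcommand\CS{{\mathfrak C}}
\newcommand\DS{{\mathfrak D}}
\newcommand\ti{\vartheta}
\newcommand\ev{\varepsilon}
\newcommand\ssm{\smallsetminus}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\HH}{H}

\begin{document}

\title[Schubert polynomials and the geometrization map]
{Schubert polynomials, the geometrization map, and a rank count}
\author{Claude}
\date{Autonomous unpublished manuscript}


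\begin{abstract}
We give a short proof of Tamvakis's description of the kernel of the
map from the ring of double Schubert polynomials onto the equivariant
cohomology of a symplectic or even orthogonal flag manifold. A count
of module generators takes the place of transition equations and
Pfaffian formulas. In the orthogonal case, we also obtain a version of
the theorem with integer coefficients.
\end{abstract}

\maketitle

\section{Introduction}

The Schubert polynomials $\AS_w$ of Lascoux and Sch\"utzenberger
\cite{LS} are adapted to Borel's presentation \cite{Bo} of the
cohomology of $\GL_n/B$. Those which lie in $\Z[x_1,\ldots,x_n]$ form
a basis of this ring, and the ones among them with $w\notin S_n$ span
the ideal of relations, which is generated by the elementary symmetric
polynomials. For the other classical groups, the Schubert polynomials
of Billey and Haiman \cite{BH}, and their double versions due to
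Ikeda, Mihalcea, and Naruse \cite{IMN1}, live in larger rings.
Tamvakis \cite[Thms.\ 1 and 3]{T} found the corresponding description
of the ideal of relations in Lie types C and D. Our purpose is to give
a simpler proof of his result, which we outline here in type C.

Let $\Gamma$ be the ring generated by the coefficients of a series
$c(t)=1+c_1t+c_2t^2+\cdots$, subject to $c(t)c(-t)=1$. Write
$X_n=(x_1,\ldots,x_n)$ and $Y_n=(y_1,\ldots,y_n)$. Every element $w$
of the infinite hyperoctahedral group $W_\infty$ indexes a double
Schubert polynomial $\CS^{(n)}_w\in\Gamma[X_n,Y_n]$, and the {\em
geometrization map} $\pi_n$ sends this ring onto
$\HH_T^*(\Sp_{2n}/B)$. Let $I_n$ be the ideal generated by the
coefficients of $t,t^2,\ldots$ in
$c(t)\prod_{i=1}^n(1+x_it)/(1+y_it)$. The theorem asserts that
\begin{equation}
\label{main}
I_n=\bigoplus_{w\in W^{(n)}\ssm W_n}\Z[Y_n]\,\CS^{(n)}_w
=\sum_{w\in W_\infty\ssm W_n}\Z[Y_n]\,\CS^{(n)}_w=\Ker\pi_n,
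\end{equation}
where $W^{(n)}$ consists of the $w\in W_\infty$ with
$w_{n+1}<w_{n+2}<\cdots$.

The hard step in \cite{T} is to show that $\CS_w^{(n)}\in I_n$
whenever $w\notin W_n$. For maximal Grassmannian elements this is
deduced from the Pfaffian formulas of \cite{IMN1}, supplemented in
type D by those of \cite{IMN2}. The remaining elements are reached
through the transition equations of \cite{B, IMN1}, a description of
covers in the Bruhat order, and a case analysis on the entry
$\pm(n+1)$ of $w$. The last equality in (\ref{main}) had been obtained
in \cite[Prop.\ 7.7]{IMN1}.

We avoid computing any Schubert polynomial. The quotient
$\Gamma[X_n,Y_n]/I_n$ is generated over $\Z[Y_n]$ by $|W_n|$
monomials. Hence {\em every} linear surjection from $\Gamma[X_n,Y_n]$
onto a free $\Z[Y_n]$-module of rank $|W_n|$ which vanishes on $I_n$
has kernel exactly $I_n$. One such surjection is $\pi_n$. Another is
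\[
f\longmapsto \bigl(\ev(\partial_uf)\bigr)_{u\in W_n},
\]
where $\partial_u$ is a divided difference operator and $\ev$ is the
substitution $c_p\mapsto 0$, $x_i\mapsto y_i$. In the Schubert basis
this second map is a coordinate projection, and (\ref{main}) follows
(Theorem \ref{Cthm}). The same argument applies in type D. There it
works over $\Z$ (Theorem \ref{Dthm}), and the statement in \cite{T} is
recovered by tensoring with $\Q$.

From \cite{IMN1} we take only the setting of the theorem: the Schubert
polynomials exist and form a basis, and the geometrization map is a
surjective homomorphism. We do not assume \cite[Prop.\ 7.7]{IMN1}, a
presentation of the cohomology ring, or any formula for
$\pi_n(\CS_w^{(n)})$. No result of \cite{T} is used.

The tools are classical, and our contribution is to see that they
suffice. Extracting Schubert coefficients by divided differences goes
back to \cite{BGG, D}, and to \cite{KK} in the equivariant case. In
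type A it is the interpolation formula of Lascoux and
Sch\"utzenberger; see \cite[Chp.\ 6]{M} and, for a version with
variables $c_p$, \cite{AF}. The formula for single type C polynomials
is \cite[Prop.\ 5]{T}. Our monomials are a variant of the module basis
in \cite[Prop.\ 7]{T}, which is inspired in part by \cite{PR} and
plays no role in the proof of (\ref{main}) given there. Bounding the
number of module generators is a standard way to verify a presentation
of a cohomology ring; it is used for flag manifolds in \cite{FIM}, for
instance. Integral presentations in the orthogonal types, with other
generators, are found in \cite{TW} and, equivariantly, in \cite{FIM}.

Section \ref{typeC} contains the proof for the symplectic group, and
Section \ref{typeD} the proof for the even orthogonal group.

\section{Double Schubert polynomials in type C}
\label{typeC}

\subsection{Preliminaries}
Our conventions agree with those of \cite{T}. The ring $\Gamma$ is
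graded by $\deg c_p=p$. With $c_0:=1$, its defining identity
$c(t)c(-t)=1$ reads
\begin{equation}
\label{Crels}
c_p^2=2\sum_{i=1}^p(-1)^{i-1}c_{p+i}c_{p-i} \qquad (p\geq 1).
\end{equation}
Let $X=(x_1,x_2,\ldots)$ and $Y=(y_1,y_2,\ldots)$ be variables of
degree one. The group $W_\infty$ of signed permutations has Coxeter
generators $s_0,s_1,\ldots$ and length function $\ell$. Fix $n\geq 1$.
The subgroup $W_n=\langle s_0,\ldots,s_{n-1}\rangle$ has order
$2^nn!$.

The group $W_\infty$ acts on $\Gamma[X,Y]$ by $\Z[Y]$-algebra
automorphisms. For $i\geq 1$, the only effect of $s_i$ is to exchange
$x_i$ and $x_{i+1}$, while $s_0$ fixes $x_2,x_3,\ldots$ and satisfies
\begin{equation}
\label{s0}
s_0(x_1)=-x_1, \qquad s_0(c(t))=c(t)\,\frac{1+x_1t}{1-x_1t}.
\end{equation}
Put $\partial_0f:=(f-s_0f)/(-2x_1)$ and
$\partial_if:=(f-s_if)/(x_i-x_{i+1})$ for $i\geq 1$. Put also
$\partial_i^y:=\omega\partial_i\omega$, where the involution $\omega$
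fixes $\Gamma$ and exchanges $x_j$ with $-y_j$ for all $j$. If
$\sigma_i$ denotes the exchange of $y_i$ and $y_{i+1}$, then for
$i\geq 1$ these definitions give
\begin{equation}
\label{reflect}
s_if=f-(x_i-x_{i+1})\,\partial_if, \qquad
\sigma_if=f+(y_i-y_{i+1})\,\partial^y_if.
\end{equation}

By \cite[Thm.\ 1.1]{IMN1}, there is exactly one family
$\{\CS_w\}_{w\in W_\infty}$ in $\Gamma[X,Y]$ such that $\CS_w$ has
constant term $\delta_{w,1}$ and, for every $i\geq 0$,
\begin{equation}
\label{dd}
\partial_i\CS_w = \begin{cases}
\CS_{ws_i} & \text{if $\ell(ws_i)<\ell(w)$}, \\
0 & \text{otherwise},
\end{cases}
\quad
\partial_i^y\CS_w = \begin{cases}
\CS_{s_iw} & \text{if $\ell(s_iw)<\ell(w)$}, \\
0 & \text{otherwise}.
\end{cases}
\end{equation}
These {\em double Schubert polynomials} are a $\Z[Y]$-basis of
$\Gamma[X,Y]$ \cite[\S 1.5]{IMN1}. For each $u\in W_\infty$, choose a
reduced word $u=s_{i_1}\cdots s_{i_r}$ and let
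$\partial_u:=\partial_{i_1}\cdots\partial_{i_r}$. By (\ref{dd}),
$\partial_u\CS_w$ equals $\CS_{wu^{-1}}$ if
$\ell(wu^{-1})=\ell(w)-\ell(u)$, and is zero otherwise.

\subsection{The Schubert basis and the evaluation map $\ev$}
\label{basis}
Write $\CS_w^{(n)}$ for the image of $\CS_w$ under the substitution
$x_j=y_j=0$ for $j>n$. We include the standard proof of the following
fact, which is also \cite[Cor.\ 1]{T}.

\begin{prop}
\label{basisprop}
The family $\{\CS_w^{(n)}\}_{w\in W^{(n)}}$ is a basis of
$\Gamma[X_n,Y_n]$ over $\Z[Y_n]$.
\end{prop}
\begin{proof}
An element $f=\sum a_w\CS_w$ of $\Gamma[X,Y]$, with $a_w\in\Z[Y]$,
involves finitely many variables. It therefore lies in $\Gamma[X_n,Y]$
if and only if $\partial_if=0$ for all $i>n$. As
$\partial_if=\sum_{w:\,w_i>w_{i+1}}a_w\CS_{ws_i}$, this means that
$a_w=0$ for all $w\notin W^{(n)}$. Thus $\{\CS_w\}_{w\in W^{(n)}}$ is
a $\Z[Y]$-basis of $\Gamma[X_n,Y]$. Now reduce modulo
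$y_{n+1},y_{n+2},\ldots$.
\end{proof}

Let $\ev:\Gamma[X,Y]\to\Z[Y]$ be the $\Z[Y]$-algebra homomorphism with
$\ev(c_p)=0$ and $\ev(x_i)=y_i$ for all $p,i\geq 1$. In \cite{IMN1}
this map is localization at the identity, and the next lemma is known
from that point of view. We derive it directly from (\ref{dd}).

\begin{lemma}
\label{dual}
We have $\ev(\partial_u\CS^{(n)}_w)=\delta_{u,w}$ for all $u\in W_n$
and all $w\in W_\infty$.
\end{lemma}
\begin{proof}
We first show that $\ev(\CS_w)=\delta_{w,1}$, by induction on
$\ell(w)$. Let $i\geq 1$. By (\ref{dd}) and the inductive hypothesis,
$\ev(\partial_i\CS_w)=\ev(\partial_i^y\CS_w)=\delta_{w,s_i}$. We have
$\ev s_i=\sigma_i\ev\sigma_i$, as one sees on the generators of
$\Gamma[X,Y]$. Applying both sides to $\CS_w$ and using
(\ref{reflect}), we get
\[
\ev(\CS_w)-(y_i-y_{i+1})\,\delta_{w,s_i}
=\sigma_i\ev(\CS_w)-(y_i-y_{i+1})\,\delta_{w,s_i}.
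\]
So the polynomial $\ev(\CS_w)$ is symmetric in the infinitely many
variables $Y$. It is therefore equal to its constant term, which is
$\delta_{w,1}$.

It follows that $\ev(\partial_u\CS_w)=\delta_{u,w}$. Finally, the
substitution $x_j=y_j=0$ for $j>n$ commutes with $\ev$ and with
$\partial_0,\ldots,\partial_{n-1}$.
\end{proof}

\subsection{The geometrization map $\pi_n$}
\label{Cgeom}
Give $E=\C^{2n}$ a basis $v_1,\ldots,v_{2n}$ and a symplectic form
which pairs $v_i$ with $v_{2n+1-i}$. The diagonal torus
$T\subset\Sp_{2n}$ acts on $v_{n+i}$ with weight $y_i$ and on
$v_{n+1-i}$ with weight $-y_i$, for $1\leq i\leq n$. Let
$F_n:=\langle v_1,\ldots,v_n\rangle$, and let
$0=E_0\subset E_1\subset\cdots\subset E_n\subset E$ be the
tautological isotropic flag on $\M_n:=\Sp_{2n}/B$. The geometrization
map of \cite[\S 10]{IMN1} is the $\Z[Y_n]$-algebra homomorphism
$\pi_n:\Gamma[X_n,Y_n]\to\HH_T^*(\M_n)$ given by
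\begin{equation}
\label{pidef}
x_i\mapsto c_1^T(E_{n+1-i}/E_{n-i}), \qquad
c_p\mapsto c_p^T(E-E_n-F_n).
\end{equation}
The manifold $\M_n$ is the tower of the projective bundles
${\mathbb P}(E_i^\perp/E_i)$ for $0\leq i<n$. By the projective bundle
theorem, $\HH_T^*(\M_n)$ is free of rank $2^nn!$ over $\Z[Y_n]$, and
$\pi_n$ is surjective.

Set $x(t):=\prod_{i=1}^n(1+x_it)$ and $y(t):=\prod_{i=1}^n(1+y_it)$.
The equivariant Chern polynomials of $E$, $F_n$, and $E_n$ are
$y(t)y(-t)$, $y(-t)$, and $\pi_n(x(t))$, respectively. Hence
\begin{equation}
\label{whitney}
\pi_n\bigl(c(t)x(t)\bigr)=y(t).
\end{equation}

\subsection{The kernel of $\pi_n$}

\begin{defn}
Define elements $\ti_p\in\Gamma[X_n,Y_n]$ by
\[
1+\ti_1t+\ti_2t^2+\cdots:=c(t)x(t)/y(t),
\]
and let $I_n$ be the ideal generated by $\ti_1,\ti_2,\ldots$. In
\cite{T}, these are denoted by ${}^nc^n_p$ and
$\wh{{\mathrm I}\Gamma}^{(n)}$, respectively.
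\end{defn}

Modulo the $\ti_p$ we have $c(-t)x(-t)\equiv y(-t)$. Multiplying by
$c(t)$ gives
\begin{equation}
\label{cong}
x(-t)\equiv c(t)y(-t) \pmod{\ti_1,\ti_2,\ldots}.
\end{equation}

\begin{lemma}
\label{count}
The $\Z[Y_n]$-module $\Gamma[X_n,Y_n]/I_n$ is generated by the
$2^nn!$ monomials
\[
c_1^{d_1}\cdots c_n^{d_n}\,x_1^{a_1}\cdots x_n^{a_n}, \qquad
d_p\in\{0,1\}, \quad 0\leq a_k<k.
\]
\end{lemma}
\begin{proof}
By induction on the degree (the graded Nakayama lemma), it is enough
to show that these monomials span
$R:=\Gamma[X_n,Y_n]/(I_n,y_1,\ldots,y_n)$ over $\Z$. By (\ref{cong}),
we have $c(t)=x(-t)$ in $R[[t]]$. Let $\Lambda$ be the image of
$\Gamma$ in $R$.

The squarefree monomials in the $c_p$ span $\Gamma$. Indeed, rewriting
a factor $c_p^2$ by (\ref{Crels}) preserves the degree of a monomial
and increases the sum of the squares of its subscripts, so the process
terminates. Since $c_p=0$ in $R$ for $p>n$, the monomials
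$c_1^{d_1}\cdots c_n^{d_n}$ with $d_p\in\{0,1\}$ span $\Lambda$.

Next, let $\Lambda_k:=\Lambda[x_{k+1},\ldots,x_n]\subset R$. The
polynomial $\prod_{i=1}^n(z-x_i)=z^n+c_1z^{n-1}+\cdots+c_n$ lies in
$\Lambda[z]$. Dividing it by the monic polynomial
$\prod_{i>k}(z-x_i)$, we see that $\prod_{i\leq k}(z-x_i)$ lies in
$\Lambda_k[z]$. The latter is monic of degree $k$ and vanishes at
$x_k$, so $1,x_k,\ldots,x_k^{k-1}$ span $\Lambda_{k-1}$ over
$\Lambda_k$. As $\Lambda_n=\Lambda$ and $\Lambda_0=R$, the lemma
follows.
\end{proof}

\begin{lemma}
\label{rank}
Let $A$ be a commutative ring and $I\subset M$ be $A$-modules such
that $M/I$ is generated by $N$ elements. Then any $A$-linear
surjection $M\to A^N$ which vanishes on $I$ has kernel $I$.
\end{lemma}
\begin{proof}
We have surjections $A^N\to M/I\to A^N$. The matrix of the composite
has a right inverse, so its determinant is a unit. The composite is
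thus injective, and so is the second map, because the first is onto.
\end{proof}

\begin{thm}[Tamvakis]
\label{Cthm}
For every $n\geq 1$, we have
\[
I_n=\bigoplus_{w\in W^{(n)}\ssm W_n}\Z[Y_n]\,\CS^{(n)}_w
=\sum_{w\in W_\infty\ssm W_n}\Z[Y_n]\,\CS^{(n)}_w=\Ker\pi_n,
\]
and $\pi_n$ induces a $\Z[Y_n]$-algebra isomorphism
$\Gamma[X_n,Y_n]/I_n\cong\HH_T^*(\Sp_{2n}/B)$.
\end{thm}
\begin{proof}
Consider the $\Z[Y_n]$-linear map
\[
\phi:\Gamma[X_n,Y_n]\to\bigoplus_{u\in W_n}\Z[Y_n], \qquad
\phi(f):=\bigl(\ev(\partial_uf)\bigr)_{u\in W_n}.
\]
By Lemma \ref{dual}, $\phi$ sends the $\CS_w^{(n)}$ with $w\in W_n$ to
the standard basis, and the $\CS_w^{(n)}$ with $w\in W_\infty\ssm W_n$
to zero. Hence $\phi$ is surjective, and by Proposition
\ref{basisprop} its kernel is the direct sum in the theorem. The
second sum contains the first and lies in $\Ker\phi$, so it is also
equal to $\Ker\phi$.

By (\ref{s0}), the series $c(t)x(t)$ is fixed by $s_0$, and it is
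clearly fixed by $s_1,\ldots,s_{n-1}$. So multiplication by $\ti_p$
commutes with $\partial_u$ for $u\in W_n$. Moreover $\ev(\ti_p)=0$,
because $\ev(c(t)x(t))=y(t)$. Therefore
$\phi(\ti_pf)=\ev(\ti_p)\phi(f)=0$ for all $f$, that is,
$\phi(I_n)=0$. We also have $\pi_n(I_n)=0$, by (\ref{whitney}).

Both $\phi$ and $\pi_n$ map onto free modules of rank $2^nn!$. Lemmas
\ref{count} and \ref{rank} now give $\Ker\phi=I_n=\Ker\pi_n$.
\end{proof}

\begin{remark}
The transition equations are used in \cite{T} to express the Schubert
polynomials in $\Ker\pi_n$ explicitly through the $\ti_p$. The proof
above is effective too. By the proof of Lemma \ref{rank}, the
monomials of Lemma \ref{count} are a basis of $\Gamma[X_n,Y_n]/I_n$.
The rewriting procedure of Lemma \ref{count} therefore reduces any
$f\in\Ker\pi_n$ to zero, and recording its steps yields an identity
$f=\sum_p f_p\ti_p$.
\end{remark}

\section{Double Schubert polynomials in type D}
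\label{typeD}

\subsection{Preliminaries}
Now let $n\geq 2$. The graded ring $\Gamma'$ has generators
$b_1,b_2,\ldots$, with $\deg b_p=p$, and relations
\begin{equation}
\label{Drels}
b_p^2=2\sum_{i=1}^{p-1}(-1)^{i-1}b_{p+i}b_{p-i}+(-1)^{p-1}b_{2p}
\qquad (p\geq 1).
\end{equation}
It contains $\Gamma$, with $c_p=2b_p$ for $p\geq 1$. The group
$\wt{W}_\infty$ of signed permutations with an even number of negative
entries has Coxeter generators $s_\Box,s_1,s_2,\ldots$, where
$s_\Box=s_0s_1s_0$. Its subgroup
$\wt{W}_n=\langle s_\Box,s_1,\ldots,s_{n-1}\rangle$ has order
$2^{n-1}n!$. Put $\wt{W}^{(n)}:=W^{(n)}\cap\wt{W}_\infty$.

The $s_i$ with $i\geq 1$ act on $\Gamma'[X,Y]$ as before. The
reflection $s_\Box$ fixes $Y$ and $x_3,x_4,\ldots$, and satisfies
\begin{equation}
\label{sbox}
s_\Box(x_1,x_2)=(-x_2,-x_1), \qquad
s_\Box(c(t))=c(t)\,\frac{(1+x_1t)(1+x_2t)}{(1-x_1t)(1-x_2t)}.
\end{equation}
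Put $\partial_\Box f:=(f-s_\Box f)/(-x_1-x_2)$, and extend $\omega$
and $\ev$ by $\omega(b_p)=b_p$ and $\ev(b_p)=0$. The double Schubert
polynomials $\DS_w$, for $w\in\wt{W}_\infty$, are characterized by
having constant term $\delta_{w,1}$ and satisfying (\ref{dd}) for
$i\in\{\Box,1,2,\ldots\}$, with the length taken in $\wt{W}_\infty$.
They are a $\Z[Y]$-basis of $\Gamma'[X,Y]$
\cite[Thm.\ 1.1 and \S 1.5]{IMN1}. Define $\DS_w^{(n)}$ by setting
$x_j=y_j=0$ for $j>n$.

The two proofs in \S\ref{basis} apply word for word, with
$\partial_\Box$ in place of $\partial_0$. Thus
$\{\DS_w^{(n)}\}_{w\in\wt{W}^{(n)}}$ is a $\Z[Y_n]$-basis of
$\Gamma'[X_n,Y_n]$, and
\begin{equation}
\label{dualD}
\ev(\partial_u\DS_w^{(n)})=\delta_{u,w} \qquad
(u\in\wt{W}_n,\ w\in\wt{W}_\infty).
\end{equation}

\subsection{The geometrization map $\pi'_n$}
\label{Dgeom}
Keep the notation of \S\ref{Cgeom}, with a symmetric form in place of
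the symplectic one. As in \cite{T}, let $\M'_n=\SO_{2n}/B$ be the
manifold of isotropic flags such that
\begin{equation}
\label{family}
\dim\bigl(E_n\cap\langle v_{n+1},\ldots,v_{2n}\rangle\bigr)\equiv n
\pmod 2.
\end{equation}
The $\Z[Y_n]$-module $\HH_T^*(\M'_n)$ is free of rank $2^{n-1}n!$, and
restriction to the $T$-fixed points is injective on it
\cite[\S 2]{IMN1}. The assignments (\ref{pidef}), together with
$b_p\mapsto\frac12c_p^T(E-E_n-F_n)$, define a surjective
$\Z[Y_n]$-algebra homomorphism
$\pi'_n:\Gamma'[X_n,Y_n]\to\HH_T^*(\M'_n)$ \cite{IMN1}. (Surjectivity
amounts to the classical fact that $\HH^*(\M'_n)$ is generated by the
Chern roots of $E_n$ and the halves of its Chern classes.)

Equation (\ref{whitney}) holds for $\pi'_n$, for the same reason as
before, so $\pi'_n(\ti_p)=0$. We need one more relation, a case of
\cite[Thm.\ 1]{EG}: the element
\[
\eta:=x_1\cdots x_n-y_1\cdots y_n
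\]
satisfies $\pi'_n(\eta)=0$. To see this, note that at a $T$-fixed
point $E_n$ is spanned by one vector from each pair
$\{v_{n+i},v_{n+1-i}\}$. By (\ref{family}), the vector of weight
$-y_i$ is chosen for an even number of $i$. So $c_n^T(E_n)$ restricts
to $y_1\cdots y_n$ at every fixed point.

\subsection{The kernel of $\pi'_n$}

\begin{defn}
For $p\geq 1$, set
\[
\wt{b}_p:=\sum_{j=0}^{p-1}b_{p-j}\,e_j(-Y_n),
\]
where $e_j$ is the $j$-th elementary symmetric polynomial. Let $I'_n$
be the ideal of $\Gamma'[X_n,Y_n]$ generated by the $\ti_p$ for
$p\geq 1$ and the $\wt{b}_p$ for $p\geq n$.
\end{defn}

By (\ref{cong}), we have
$2\sum_{p\geq 1}\wt{b}_pt^p=(c(t)-1)y(-t)\equiv x(-t)-y(-t)$ modulo
the $\ti_p$. Comparing coefficients gives
\begin{equation}
\label{halves}
2\wt{b}_n\equiv(-1)^n\eta \quad\text{and}\quad
2\wt{b}_p\equiv 0 \ \text{ for $p>n$} \pmod{\ti_1,\ti_2,\ldots}.
\end{equation}
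In particular, $I'_n\otimes\Q$ is generated by $\wt{b}_n$ and the
$\ti_p$. It is thus the ideal $\wh{{\mathrm I}B}^{(n)}$ of \cite{T},
and tensoring the next result with $\Q$ gives \cite[Thm.\ 3]{T}.

\begin{thm}
\label{Dthm}
For every $n\geq 2$, we have
\[
I'_n=\bigoplus_{w\in \wt{W}^{(n)}\ssm \wt{W}_n}\Z[Y_n]\,\DS^{(n)}_w
=\sum_{w\in \wt{W}_\infty\ssm \wt{W}_n}\Z[Y_n]\,\DS^{(n)}_w
=\Ker\pi'_n,
\]
and $\pi'_n$ induces a $\Z[Y_n]$-algebra isomorphism
$\Gamma'[X_n,Y_n]/I'_n\cong\HH_T^*(\SO_{2n}/B,\Z)$.
\end{thm}
\begin{proof}
We count generators as in Lemma \ref{count}. Modulo $I'_n$ and
$y_1,\ldots,y_n$, we have $c(t)=x(-t)$ and $b_p=\wt{b}_p=0$ for
$p\geq n$. Rewriting squares by (\ref{Drels}) shows that the image
$\Lambda$ of $\Gamma'$ is spanned by the $2^{n-1}$ squarefree
monomials in $b_1,\ldots,b_{n-1}$. The last paragraph of that proof is
unchanged. Hence $\Gamma'[X_n,Y_n]/I'_n$ is generated over $\Z[Y_n]$
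by $2^{n-1}n!$ elements.

Let $\phi'(f):=(\ev(\partial_uf))_{u\in\wt{W}_n}$. As in type C,
equation (\ref{dualD}) and the Schubert basis show that $\phi'$ maps
$\Gamma'[X_n,Y_n]$ onto a free module of rank $2^{n-1}n!$, and that
both sums in the theorem are equal to $\Ker\phi'$.

The elements $\eta,\ti_1,\ti_2,\ldots$ are killed by $\ev$, and
(\ref{sbox}) shows that they are $\wt{W}_n$-invariant. So $\phi'$
vanishes on the ideal which they generate. By \S\ref{Dgeom}, so does
$\pi'_n$. This ideal contains $2I'_n$, by (\ref{halves}). Since the
targets of both maps are torsion free, we get
$\phi'(I'_n)=0$ and $\pi'_n(I'_n)=0$. Lemma \ref{rank} now gives
$\Ker\phi'=I'_n=\Ker\pi'_n$.
\end{proof}

\begin{remark}
Over $\Z$, the elements $\wt{b}_n,\ti_1,\ti_2,\ldots$ do not suffice
to generate $\Ker\pi'_n$. For odd $m>n$, consider the homomorphism
$\Gamma'[X_n,Y_n]\to{\mathbb F}_2[z]/(z^2)$ which sends $b_m$ to $z$,
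and all $x_i$, all $y_i$, and the other $b_p$ to zero. It kills
$\wt{b}_n$ and every $\ti_p$, but not $\wt{b}_m$.
\end{remark}

\begin{thebibliography}{IMN2}

\bibitem[AF]{AF} D. Anderson and W. Fulton,
{\em Schubert polynomials in types A and C}, arXiv:2102.05731.

\bibitem[BGG]{BGG} I. N. Bernstein, I. M. Gelfand, and S. I. Gelfand,
{\em Schubert cells and cohomology of the spaces $G/P$},
Russian Math. Surveys {\bf 28} (1973), no. 3, 1--26.

\bibitem[B]{B} S. Billey,
{\em Transition equations for isotropic flag manifolds},
Discrete Math. {\bf 193} (1998), 69--84.

\bibitem[BH]{BH} S. Billey and M. Haiman,
{\em Schubert polynomials for the classical groups},
J. Amer. Math. Soc. {\bf 8} (1995), 443--482.

\bibitem[Bo]{Bo} A. Borel,
{\em Sur la cohomologie des espaces fibr\'es principaux et des espaces
homog\`enes de groupes de Lie compacts},
Ann. of Math. {\bf 57} (1953), 115--207.

\bibitem[D]{D} M. Demazure,
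{\em Invariants sym\'etriques entiers des groupes de Weyl et torsion},
Invent. Math. {\bf 21} (1973), 287--301.

\bibitem[EG]{EG} D. Edidin and W. Graham,
{\em Characteristic classes and quadric bundles},
Duke Math. J. {\bf 78} (1995), 277--299.

\bibitem[FIM]{FIM} Y. Fukukawa, H. Ishida, and M. Masuda,
{\em The cohomology ring of the GKM graph of a flag manifold of
classical type}, Kyoto J. Math. {\bf 54} (2014), 653--677.

\bibitem[IMN1]{IMN1} T. Ikeda, L. C. Mihalcea, and H. Naruse,
{\em Double Schubert polynomials for the classical groups},
Adv. Math. {\bf 226} (2011), 840--886; arXiv:0810.1348.

\bibitem[IMN2]{IMN2} T. Ikeda, L. C. Mihalcea, and H. Naruse,
{\em Factorial $P$- and $Q$-Schur functions represent equivariant
quantum Schubert classes}, Osaka J. Math. {\bf 53} (2016), 591--619.

\bibitem[KK]{KK} B. Kostant and S. Kumar,
{\em The nil Hecke ring and cohomology of $G/P$ for a Kac-Moody group
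$G$}, Adv. Math. {\bf 62} (1986), 187--237.

\bibitem[LS]{LS} A. Lascoux and M.-P. Sch\"utzenberger,
{\em Polyn\^omes de Schubert},
C. R. Acad. Sci. Paris S\'er. I Math. {\bf 294} (1982), 447--450.

\bibitem[M]{M} I. G. Macdonald,
{\em Notes on Schubert polynomials}, Publ. LACIM 6,
Univ. du Qu\'ebec \`a Montr\'eal, 1991.

\bibitem[PR]{PR} P. Pragacz and J. Ratajski,
{\em Formulas for Lagrangian and orthogonal degeneracy loci;
$\wt{Q}$-polynomial approach},
Compositio Math. {\bf 107} (1997), 11--87.

\bibitem[T]{T} H. Tamvakis,
{\em Schubert polynomials, theta and eta polynomials, and Weyl group
invariants}, Mosc. Math. J. {\bf 21} (2021), 191--226;
arXiv:1706.02167. Statements are numbered as in the version dated
September 13, 2019.

\bibitem[TW]{TW} H. Toda and T. Watanabe,
{\em The integral cohomology ring of $F_4/T$ and $E_6/T$},
J. Math. Kyoto Univ. {\bf 14} (1974), 257--286.

\end{thebibliography}

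\end{document}
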